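\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bp{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\Res{\mathop{\rm Res}\nolimits}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{The degree of an algebraic paper M\"obius band}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A paper M\"obius band is a rectangle which is bent in space, without
stretching, and closed up with a twist. In 1962 Wunderlich found such a band on
an algebraic surface of degree 39. We determine all possible degrees: an
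irreducible algebraic surface of degree $d$ containing an analytic paper M\"obius
band exists if and only if $d=7$ or $d\ge 9$. The remaining degrees are excluded
for all immersed one-sided analytic surfaces of zero curvature, whereas the bands
we construct are embedded, unknotted and have one half twist. The surface of
degree 7 is given by an explicit resultant. Its class is 5, which is also the
least possible.
\end{abstract}

\section{Introduction}

A sheet of paper can be bent but not stretched, so every shape it takes is a
developable surface. The usual formula for a M\"obius band, in which a segment
makes half a turn while its centre runs along a circle, describes a part of a
cubic surface. That surface has negative curvature and cannot be made of paper.
Sadowsky \cite{Sa} assembled a developable M\"obius band from pieces of planes
and cylinders, and Wunderlich \cite{Wu} found one which is a part of a single
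algebraic surface. His surface has degree 39 and class 21. It is natural to ask
how much of the jump from 3 to 39 is forced by developability.

We answer this question by finding all degrees which occur. An analytic
M\"obius band of zero curvature cannot lie on an irreducible surface of degree at
most 6, nor on one of degree 8. Every other degree is attained by an embedded,
unknotted band with one half twist which is isometric to a rectangle with two
sides identified (Theorem~\ref{main}). The least degree is therefore 7. It is
attained by the envelope of the planes
\begin{equation}\label{planes}
(3t^2-1)\,x+\sqrt3\,(t^3+t)\,y+(t^5-t)\,\frac z\eps=3t^2+1
\end{equation}
for every sufficiently small $\eps>0$.

Several other explicit bands are known, for instance those of G.~Schwarz
\cite{GS}, Randrup and R{\o}gen \cite{RR}, Kurono and Umehara \cite{KU} and
Naokawa \cite{Na}. Like Wunderlich's, they are obtained by choosing the midline
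and taking its rectifying developable, an operation which raises the degree
considerably. We proceed in the opposite direction: we choose the tangent planes
and then prove that their envelope carries a closed geodesic. Some necessary
conditions are known too. A flat M\"obius band has a point at which both
principal curvatures vanish (see \cite{CK,RR}), and Naokawa \cite{Na} showed that
prolonging the rulings produces at least one singularity which is not a cuspidal
edge, and at least three for a paper band. Developables of degree at most 7 are
rational by a theorem of H.~A.~Schwarz \cite{HS}. We reprove the forms of these
facts that we need. To our knowledge, neither the least degree of a band nor the
gap at 8 has been found before.

We stress that the degree in question is that of the surface. The midlines in
the examples just cited are rational curves. Ours are analytic, and we do not
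claim that they are algebraic.

In Section~\ref{sec-dev} we collect the required facts on algebraic
developables, and in Section~\ref{sec-lower} we exclude the degrees $d\le6$ and
$d=8$. Section~\ref{sec-geo} contains a formula for the closed geodesic of a
one-sided developable. We apply it to the planes (\ref{planes}) in
Section~\ref{sec-seven}, and in Section~\ref{sec-higher} we deform this example to
reach every degree $d\ge9$. The last section gives the implicit equation and
describes the form of all paper bands of degree 7.

\section{Developable surfaces and osculating bundles.}\label{sec-dev}

\begin{defn}
A \emph{flat band} is a real analytic immersion $M\to\R^3$ of a connected
non-orientable surface with zero Gaussian curvature. A \emph{paper band} is an
analytic isometric embedding of
$$\bigl(\R\times[-h,h]\bigr)\big/\bigl((u,v)\sim(u+L,-v)\bigr)$$
for some $L,h>0$. The image of $v=0$ is its \emph{midline}. An embedded M\"obius
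band is \emph{standard} if its core is unknotted and has linking number $\pm1$
with the boundary.

A band is \emph{algebraic} if its Zariski closure $S$ in the complex projective
space $\bp^3$ is a surface. The \emph{degree} and the \emph{class} of the band are
the degrees of $S$ and of the dual variety of $S$.
\end{defn}

By analyticity $S$ is irreducible, and it is defined over $\R$. Its Gauss map has
rank at most one. Hence $S$ is a plane, a cone (cylinders included), or the union
of the tangent lines of a unique irreducible non-planar curve, the \emph{edge} of
$S$; see \cite{FP}.

Consider the last case. Let $C$ be the normalization of the edge and let $g$ be
its genus. The point of the edge, its tangent line and its osculating plane define
subbundles
$$0=E_0\subset E_1\subset E_2\subset E_3\subset E_4=C\times\C^4 ,$$
where $E_i$ has rank $i$. We write $-n,-d,-m$ for the degrees of $E_1,E_2,E_3$.
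These bundles map $C$ birationally onto the edge, onto the \emph{Pl\"ucker curve}
in the Klein quadric of $\bp^5$, and onto the non-planar \emph{dual curve} in the
dual space. The three curves have degrees $n,d,m$ (see \cite[Ch.~2, \S4]{GH}).

Differentiation induces non-zero maps of line bundles
\begin{equation}\label{second}
E_{i+1}/E_i\longrightarrow (E_{i+2}/E_{i+1})\otimes K_C,\qquad i=0,1,2.
\end{equation}
Let $B_i$ be their divisors of zeros and $\beta_i=\deg B_i$. Then $B_0$ is the
ramification divisor of the parametrization of the edge, and $B_2$ is that of the
dual curve. Comparing degrees in (\ref{second}) gives the Pl\"ucker formulas
\begin{equation}\label{pluecker}
\begin{aligned}
\beta_0&=2n+2g-2-d,\\
\beta_1&=2d+2g-2-n-m,\\
\beta_2&=2m+2g-2-d.
\end{aligned}
\end{equation}

Let $\Sigma\to C$ be the bundle of lines in $E_2$, and let $\nu:\Sigma\to S$ be the
natural map. It is finite because $S$ is not a cone. It is birational because the
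tangent plane at a general point of $S$ determines the point of $C$. So $\nu$ is
the normalization, $S$ has degree $d$, and its class is $m$. At a point $X\subset
E_2$ the image of $d\nu$ lies in $\mathrm{Hom}(X,E_3/X)$. If $X=E_1$, it lies in
$\mathrm{Hom}(X,E_2/X)$, so $\nu$ is not an immersion there.

We shall use Castelnuovo's theorem \cite[Ch.~3]{Ha} in the following form. An
irreducible non-planar curve of degree $k$ in $\bp^3$ has arithmetic genus at most
$\lfloor(k-2)^2/4\rfloor$, and in the case of equality it lies on a quadric. An
irreducible curve of degree at most 8 which spans $\bp^4$ or $\bp^5$ has genus at
most 5. A singular point of multiplicity $\mu$ has $\delta$-invariant at least
$\mu-1$. Therefore the edge and the dual curve have arithmetic genus at least
$g+\beta_0$ and $g+\beta_2$, respectively.

\begin{lem}\label{genus}
If $d\le8$ then $g\le5$.
\end{lem}

\begin{proof}
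It suffices to show that the Pl\"ucker curve spans at least $\bp^4$. If $e$ is a
local generator of $E_1$, this curve is $e\wedge e'$, and its tangent lines
$e\wedge(e'+\lambda e'')$ lie in the Klein quadric. If it spanned a line or a
plane, the span would thus lie in the Klein quadric. Then all rulings of $S$ would
be concurrent or coplanar, which is not the case. If it spanned $\bp^3$, its tangent
surface would be a quadric, since the Klein quadric contains no $\bp^3$. This is
impossible, because an irreducible developable quadric is a cone.
\end{proof}

\section{The degrees which do not occur.}\label{sec-lower}

The next lemma translates one-sidedness into a property of the osculating bundles.

\begin{lem}\label{parity}
Let $M\to\R^3$ be an algebraic flat band. Then $S$ is neither a plane nor a cone,
and there is a component $Z$ of $C(\R)$ on which the three real bundles
$E_1,E_2,E_3$ are non-orientable. Each of the divisors $B_0$ and $B_2$ has an odd
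number of points on $Z$, counted with multiplicity.
\end{lem}

\begin{proof}
Near any point of $M$, the complexified immersion parametrizes a smooth local
branch of $S$. Hence $M$ lifts, by a local diffeomorphism, to the real part of the
normalization of $S$.

A surface immersed in a plane is orientable. Suppose that $S$ is a cone other than
a plane. The local branches at the vertex are invariant under homotheties, so
none of them is smooth, and $M$ avoids the vertex. The lift then gives a submersion
of $M$ to a circle, namely to a real component of the normalized base of the cone.
The fibres lie on rulings. They are oriented by the radial vector field, or by a
constant one if the vertex is at infinity. So $M$ would again be orientable.

Thus $M$ lifts to $\Sigma(\R)$, and it lies over one circle $Z\subset C(\R)$. Pull
the bundles $E_i$ back to $M$. The position vector $(1,x,y,z)$ spans a trivial line
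bundle $X\subset E_2$. Since $\nu$ is an immersion at all points of the lift, $X$ is
nowhere equal to $E_1$, and
$$E_1\cong E_2/X,\qquad TM\cong E_3/X .$$
Moreover, $E_2/X$ is the tangent bundle of the fibres of the submersion $M\to Z$,
and $TZ$ is trivial. So the first Stiefel--Whitney class of each of $E_1,E_2,E_3$
pulls back to $w_1(M)\neq0$.

It follows that $E_2/E_1$ and $E_3/E_2$ are orientable on $Z$, while $E_1$ and
$E_4/E_3$ are not. For $i=0,2$ the map (\ref{second}) is therefore a section of a
non-orientable line bundle on $Z$, and it has an odd number of zeros.
\end{proof}

\begin{prop}\label{rational}
If an algebraic flat band has $g=0$, then $n,d,m$ are odd and $d\ge7$. For every $g$
the class is at least $5$.
\end{prop}

\begin{proof}
Let $g=0$. Then $C$ is the real projective line and $Z=C(\R)$. A real bundle is
non-orientable on $Z$ exactly when its degree is odd, so $n,d,m$ are odd by
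Lemma~\ref{parity}. A twisted cubic is unramified, whereas $\beta_0,\beta_2\ge1$.
Hence $n,m\ge5$. By (\ref{pluecker}) we have $2d-2\ge n+m\ge10$, and as $d$ is odd,
$d\ge7$.

If $g\ge1$, the dual curve has arithmetic genus at least $g+\beta_2\ge2$, so
$m\ge5$.
\end{proof}

\begin{prop}\label{irrational}
If an algebraic flat band has $g\ge1$, then $d\ge9$.
\end{prop}

\begin{proof}
Assume $d\le8$, so that $1\le g\le5$ by Lemma~\ref{genus}. Let $\Gamma$ be the edge
or the dual curve, whichever has smaller degree. Denote its degree by $k$, its
ramification divisor by $B$, and put $\beta=\deg B$. By (\ref{pluecker}),
$$k\le d+g-1\le g+7,\qquad \beta=2k+2g-2-d\ge 2k+2g-10 .$$
Castelnuovo's bound gives $g+\beta\le (k-2)^2/4$. Since $\beta\ge1$, we obtain
$k\ge5$ and
$$\Phi(k):=\tfrac14(k-2)^2-2k-3g+10\ \ge\ 0 .$$
The function $\Phi$ is convex, and
$$\Phi(5)=\tfrac94-3g<0,\qquad \Phi(g+7)=\tfrac14(g-1)(g-9)\le0 .$$
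The only possibility is $g=1$ and $k=8$, and then $d=8$ and $\beta=8$.

In this case $\Gamma$ has the maximal arithmetic genus 9, so it lies on a quadric.
The quadric is irreducible and unique, hence real. By Lemma~\ref{parity} the image
of $Z$ is not contractible in the real projective space, so the quadric is not an
ellipsoid. It is either a smooth quadric with real rulings or a cone.

In the first case one of the two rulings defines a non-constant real map
$\psi:C\to\bp^1$ of degree at most 4. In the second case let $\mu\ge0$ be the
multiplicity of $\Gamma$ at the vertex. Projection from the vertex gives a real
map $\psi$ of degree $(8-\mu)/2$ onto a conic. In both cases the ramification
divisor $R$ of $\psi$ has degree $2\deg\psi\le8$, and $R\ge B$ away from the vertex.
If $\mu>0$, the part of $B$ over the vertex has degree at most $\mu-1$, which
gives $\beta\le(8-\mu)+(\mu-1)<8$. So $\Gamma$ does not pass through a vertex, and
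comparing degrees we find $R=B$.

By Lemma~\ref{parity}, $R$ now has an odd number of points on $Z$. But the derivative
of an analytic map from a circle to a circle has an even number of zeros, counted
with multiplicity. This is a contradiction.
\end{proof}

\section{The closed geodesic of a one-sided developable.}\label{sec-geo}

An embedded one-sided closed geodesic on a flat analytic surface is the midline of
a paper band, because its normal exponential map is an isometric embedding of a
narrow strip. We therefore look for such geodesics.

\begin{defn}
A \emph{one-sided developable} is an analytic family of lines $\ell(u)$ and planes
$H(u)\supset\ell(u)$ in $\R^3$, $u\in\R/\Z$, with two properties. First, every $C^1$
curve $\gamma(u)\in\ell(u)$ has its derivative parallel to $H(u)$. Second, a
continuous unit direction vector $e(u)$ of $\ell(u)$ is \emph{antiperiodic}, that is,
$e(u+1)=-e(u)$. A \emph{directrix} is a closed $C^1$ curve $\gamma(u)\in\ell(u)$ with
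$\gamma'\times e\neq0$ everywhere.
\end{defn}

The first property holds for the characteristic lines of any family of planes.
Given a directrix, there is a unit vector $f(u)$, parallel to $H(u)$ and orthogonal
to $e(u)$, such that
\begin{equation}\label{frame}
\gamma'=pf+ae,\qquad e'=qf,\qquad p>0 .
\end{equation}
The vector $f$ is continuous and is determined up to sign by $H$ and $\ell$, so it is
analytic. Note that $f,p$ are periodic and $a,q$ are antiperiodic. The surface
$\gamma+\lambda e$ is immersed and flat wherever $p+\lambda q\ne0$.

An antiperiodic function $\phi$ has exactly one antiperiodic primitive, namely
$$I\phi\,(u)=-\frac12\int_u^{u+1}\phi .$$

\begin{lem}\label{geodesic}
Put $\theta=Iq$ and suppose that $|\theta|<\pi/2$ everywhere. Put
\begin{equation}\label{lambda}
\lambda=\frac{I(p\sin\theta-a\cos\theta)}{\cos\theta}
\end{equation}
and suppose that $p+\lambda q$ has no zeros. Then $c=\gamma+\lambda e$ is a
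one-sided closed geodesic.
\end{lem}

\begin{proof}
Both $\lambda$ and $e$ are antiperiodic, so $c$ is closed. It is one-sided because the
tangent frame $(f,e)$ returns as $(f,-e)$. Let $T=\cos\theta\,f+\sin\theta\,e$. From
$\theta'=q$ and $f'\cdot e=-q$ we see that
$$T'=\cos\theta\,(f'+qe)$$
is orthogonal to $e$ and $f$, hence normal to the surface. Differentiating
$\lambda\cos\theta$ gives $(a+\lambda')\cos\theta=(p+\lambda q)\sin\theta$, and therefore
$$c'=(p+\lambda q)f+(a+\lambda')e=\frac{p+\lambda q}{\cos\theta}\,T .$$
So $c$ is regular, with unit tangent $\pm T$, and it is a geodesic.
\end{proof}

\begin{cor}\label{stable}
Suppose that Lemma~\ref{geodesic} yields the midline of a standard paper band. Then
every one-sided developable whose lines are sufficiently $C^2$-close to $\ell(u)$
contains a standard paper band.
\end{cor}

\begin{proof}
Project $\gamma(u)$ orthogonally to the new line with parameter $u$. This gives a
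directrix for which $f,p,a,q$ are uniformly close to the old ones. The two
hypotheses of the lemma persist, and the new geodesic is $C^1$-close to the old
one, with nearby tangent planes. So it is embedded, and narrow bands around the
two geodesics are isotopic.
\end{proof}

\section{A paper band of degree seven.}\label{sec-seven}

We first take $\eps=1$ in (\ref{planes}) and write
\begin{equation}\label{F}
F(t)=(3t^2-1)x+\sqrt3\,(t^3+t)y+(t^5-t)z-(3t^2+1).
\end{equation}
For finite $t$ the ruling is given by $F=\partial_tF=0$. Near $t=\infty$ we put $s=1/t$
and
$$G(s)=s^5F(1/s)=(3s^3-s^5)x+\sqrt3\,(s^2+s^4)y+(1-s^4)z-(3s^3+s^5).$$
Here $\partial_sG$ is divisible by $s$, and the ruling is given by
$G=s^{-1}\partial_sG=0$. We identify the real $t$-circle with $\R/\Z$ by $t=\tan\pi u$.

The idea is to compress the envelope in the $z$-direction. In the limit a part of
it becomes the familiar strip folded flat along an equilateral triangle, which is
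also the limit of Sadowsky's model \cite{Sa}. We use the triangle $\Delta$ in the
$(x,y)$-plane with vertices
$$V_0=(-1,0),\qquad V_{\pm1}=\bigl(\tfrac12,\pm\tfrac{\sqrt3}2\bigr).$$
For $t=0,\pm1$ the plane $F(t)=0$ is vertical, and its trace is the tangent line to the
circumcircle of $\Delta$ at $V_t$. We call these three parameters the \emph{corners}.

\subsection{A directrix over the triangle.}

The corners divide the $t$-circle into three closed arcs. To each arc we assign the
corresponding side of $\Delta$ and the vertical plane through this side.

\begin{lem}\label{directrix}
For every $t$ in one of the three arcs, the equations of the ruling define a line
which meets the assigned vertical plane transversally in a point $\gamma(t)$. The
rulings form a one-sided developable with directrix $\gamma$. The horizontal
projection $\bar\gamma$ of $\gamma$ runs once around $\Delta$, and $\bar\gamma'$ vanishes
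only at the corners, to first order on each side. The height $z(t)$ of $\gamma$
satisfies
\begin{equation}\label{heights}
z'(0)=-12,\qquad z'(1)=z'(-1)=\tfrac94 .
\end{equation}
\end{lem}

\begin{proof}
Let $0\le t\le1$. On the plane $(x,y)=(-1+\frac32\sigma,\frac{\sqrt3}2\sigma)$ we have
$$F=-6t^2+\tfrac32\,\sigma\,b+z\,(t^5-t),\qquad b=t^3+3t^2+t-1 .$$
The linear system $F=\partial_tF=0$ for $(\sigma,z)$ has determinant $\frac32D$, where
$$D=2t^7+9t^6+4t^5-5t^4+2t^3+3t^2+1 .$$
This is positive on $[0,1]$, since $2t^3+3t^2\ge5t^4$ there. The solution is
$$\sigma=\frac{4t^2(3t^4+1)}{D},\qquad z=-\frac{6t(t^3-t+2)}{D},$$
and its derivative is
$$\sigma'=\frac{4(t-t^5)W}{D^2},\qquad z'=\frac{6bW}{D^2},\qquad
W=6t^7-12t^5+30t^4-2t^3+2 .$$
We have $W>0$ on $[0,1]$, as is seen by comparing $12t^5$ with $30t^4$ and $2t^3$ with
$2$. So $\sigma$ increases from 0 to 1. Further, $z(0)=0$, $z(1)=-\frac34$, $z'(0)=-12$
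and $z'(1)=\frac94$.

The arc $-1\le t\le0$ follows from the symmetry $(t,y,z)\mapsto(-t,-y,-z)$ of $F$.

The third arc is $-1\le s\le1$. On the plane $(x,y)=(\frac12,\frac{\sqrt3}2\sigma)$ we have
$$G=(1+s^2)\bigl(-\tfrac32s^3+\tfrac32\sigma s^2+z(1-s^2)\bigr).$$
The equations of the ruling say that the second factor vanishes and that
$3\sigma-2z=\frac92s$. This system has determinant $-3$, and its solution is
$$\sigma=\tfrac12(3s-s^3),\qquad z=-\tfrac34s^3 .$$

The three pieces have the same values and the same vertical $t$-derivatives at the
corners, so $\gamma$ is a regular closed $C^1$ curve. Its derivative lies in the
assigned vertical plane and the ruling does not, so $\gamma'\times e\ne0$. At a corner
the horizontal part of $e$ is tangent to the circumcircle. It thus points inwards
for one of the two adjacent sides and outwards for the other. As there are three
corners, $e$ is antiperiodic.
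\end{proof}

\begin{lem}\label{twist}
For small $\delta>0$ the strip $N=\{\gamma+\mu e:\ |\mu|\le\delta\}$ is a standard
embedded M\"obius band, and its parametrization is an immersion.
\end{lem}

\begin{proof}
The curve $\gamma$ is a graph over $\partial\Delta$, so it is embedded and unknotted.
Since it is a directrix, $N$ is immersed and embedded for small $\delta$. To compute
the linking number we span $\gamma$ by a disc: it consists of the part of the prism
$\partial\Delta\times\R$ below $\gamma$, cut off by a horizontal triangle far down.

Over each of the three arcs, one of the two curves $\gamma\pm\delta e$ lies on the outer
side of the assigned plane and misses the prism. The other one begins and ends
outside the prism. It enters through the preceding face and leaves through the
following face, each time with algebraic intersection number one. Near a corner
$t_0$ the distance from $\bar\gamma(t)$ to the vertex is of order $(t-t_0)^2$, so these
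intersections occur when $|t-t_0|$ is of order $\sqrt\delta$. Their heights are
$z(t_0)+z'(t_0)(t-t_0)+O(\delta)$. The point of $\gamma$ on the same vertical has its
parameter on the other side of $t_0$.

Consequently, if $z'(t_0)>0$, the exit near $t_0$ lies below $\gamma$ and the entrance
lies above it. If $z'(t_0)<0$, the opposite holds. Up to a global sign, the linking
number of $\gamma$ and $\partial N$ is thus the sum of the signs of $z'$ at the corners.
By (\ref{heights}) this sum is 1.
\end{proof}

\subsection{The midline.}

Let $A_\eps(x,y,z)=(x,y,\eps z)$. This map takes the planes $F(t)=0$ to the planes
(\ref{planes}).

\begin{prop}\label{seven}
For all sufficiently small $\eps>0$, Lemma~\ref{geodesic} applies to the envelope of
the planes (\ref{planes}) with the directrix $A_\eps\gamma$. It yields the midline of a
standard paper band of degree $7$ and class $5$.
\end{prop}

\begin{proof}
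Let $e_\eps=A_\eps e/|A_\eps e|$, and let $f_\eps,p_\eps,a_\eps,q_\eps$ be the data
(\ref{frame}) of $A_\eps\gamma$. By Lemma~\ref{directrix} the vector $e$ is never vertical,
so $e_\eps$ converges in $C^1$ to a horizontal unit vector $e_0$ as $\eps\to0$. In
particular $p_\eps,a_\eps,q_\eps$ are uniformly bounded. Away from the corners
$\bar\gamma'$ and $e_0$ are independent. Hence these functions converge pointwise
there, and so in $L^1$, to the functions defined by
$$\bar\gamma'=p_0f_0+a_0e_0,\qquad e_0'=q_0f_0,\qquad p_0>0,$$
where $f_0$ is a horizontal unit vector orthogonal to $e_0$.

On each arc let $T_0$ be the constant unit vector along the side of $\Delta$, and write
$$T_0=\cos\theta_0\,f_0+\sin\theta_0\,e_0,\qquad |\theta_0|<\pi/2 .$$
Transversality holds on the closed arcs, so $\sup|\theta_0|<\pi/2$. Differentiating
$\sin\theta_0=T_0\cdot e_0$ gives $\theta_0'=q_0$. At a corner $e_0$ is tangent to the
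circumcircle, so it has the same scalar product with the directions of the incoming
and the outgoing side. Thus $\theta_0$ is continuous. It is also antiperiodic, and
therefore $\theta_0=Iq_0$. Finally $p_0\sin\theta_0-a_0\cos\theta_0=0$, because
$\bar\gamma'$ is parallel to $T_0$.

It follows that $\theta_\eps=Iq_\eps$ converges uniformly to $\theta_0$, and that the
function $\lambda_\eps$ of (\ref{lambda}) converges uniformly to zero. For small $\eps$
we thus have $|\theta_\eps|<\pi/2$, and the curve
$$c_\eps=A_\eps\Bigl(\gamma+\frac{\lambda_\eps}{|A_\eps e|}\,e\Bigr)$$
lies in the interior of $A_\eps N$, where the strip $N$ of Lemma~\ref{twist} does not
depend on $\eps$. Since $A_\eps N$ is immersed, $p_\eps+\lambda_\eps q_\eps$ has no zeros.
By Lemma~\ref{geodesic}, $c_\eps$ is a closed geodesic. It crosses each ruling of
$A_\eps N$ once, so it is embedded, and a narrow paper band around it is isotopic to
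$A_\eps N$, hence standard.

The coefficients of $F$ are linearly independent quintics without a common zero. They
parametrize the dual curve, birationally because 5 is prime. So $g=0$ and $m=5$. Since
$s$ divides $\partial_sG$, we have $\beta_2\ge1$, and (\ref{pluecker}) gives $d\le7$. By
Proposition~\ref{rational}, $d=7$.
\end{proof}

\section{Paper bands of higher degree.}\label{sec-higher}

Fix $\eps$ as in Proposition~\ref{seven}. We now change the family of planes slightly
near the real $t$-circle, but substantially elsewhere. By Proposition~\ref{rational},
even degrees require curves of positive genus, and genus one turns out to be enough.

Put $w=(1+it)/(1-it)=e^{i\varphi}$, so that the real $t$-circle becomes the unit circle
$Z$. For $0<Q<1$ let
$$C_Q=\C^*/Q^{\Z},\qquad P(w)=\sum_{k\in\Z}\frac{Q^kw}{(1-Q^kw)^2}.$$
For $Q=0$ let $C_0=\bp^1$ and $P(w)=w/(1-w)^2$. We denote the genus of $C_Q$ by $g$ and
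use the real structure $w\mapsto1/\bar w$. The function $P$ satisfies $P(1/w)=P(w)$, and
its only pole on $C_Q$ is a double pole at $w=1$. For $\rho\in\C$ with $\sqrt Q<|\rho|<1$
define
$$g_1=P(-w),\quad g_2=\frac{P(\rho/w)}{\rho},\quad g_3=\frac{P(\bar\rho w)}{\bar\rho},\quad
g_4=\frac{P(\sqrt Q\,w)}{\sqrt Q}.$$
For $Q=0$ the last function is replaced by its limit $w+1/w$. On $Z$ the functions
$g_1,g_4$ are real and $g_2,g_3$ are conjugate. The first three have double poles at
$$p_1=-1,\qquad p_2=\rho,\qquad p_3=1/\bar\rho .$$
The function $g_4$ has a double pole at $p_4=\sqrt Q$ if $Q>0$, and simple poles at $0$ and
$\infty$ if $Q=0$. We choose $w_0\in Z$ close to 1 and put $f_i=g_i-g_i(w_0)$.

\begin{lem}\label{generic}
Fix $Q$. For a dense set of pairs $(w_0,\rho)$ the following holds.\\
1. The vector $\mathbf f=(f_1,f_2,f_3)$ and its derivative are linearly independent at
every point of $C_Q$ other than $w_0,p_1,p_2,p_3$ (and $0,\infty$ if $Q=0$). At $w_0$ the
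vectors $\mathbf f',\mathbf f''$ are linearly independent.\\
2. $f_i(p_k)\ne0$ for distinct $i,k\le3$.
\end{lem}

\begin{proof}
Up to a constant factor, $f_i$ is the function $u_p(w)=P(w/p)-P(w_0/p)$ with $p=p_i$. Let
$(w_0,p_1,p_2,p_3)$ range over all quadruples of distinct points in the group $C_Q$, or in
$\C^*$ if $Q=0$. If the first statement fails at $w\ne w_0$, then for some
$(\alpha:\beta)\in\bp^1$ the three points $p_i$ are zeros of
$$p\longmapsto\alpha\,u_p(w)+\beta\,u_p'(w).$$
This function has a pole at $p=w$, so it has finitely many zeros. Hence the bad
quadruples depend only on the three parameters $w_0$, $w$, $(\alpha:\beta)$. The same
argument with $u_p',u_p''$ applies at $w=w_0$, and the second statement also fails only
on a proper algebraic subset.

So the Zariski closure of the set of bad quadruples is proper. It is invariant under
simultaneous translation, hence it does not contain the slice $p_1=-1$. The triples
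$(w_0,\rho,1/\bar\rho)$ form a totally real submanifold of real dimension three in this
slice, and any open part of it is Zariski dense.
\end{proof}

\begin{prop}\label{higher}
For every $d\ge9$ there is a standard algebraic paper band of degree $d$.
\end{prop}

\begin{proof}
Write $d=9+g+2k+4j$ with $g,k\in\{0,1\}$ and $j\ge0$. We take $Q=0$ if $g=0$, and $Q>0$ if
$g=1$.

\emph{The band.} Let $w_0=1$ and $\rho=i\eta$ with $\eta>0$. For $Q=0$ we have
$$g_2=w^{-1}+2i\eta w^{-2}+O(\eta^2),\qquad g_3=w-2i\eta w^2+O(\eta^2).$$
So if first $Q\to0$ and then $\eta\to0$, the real functions
\begin{equation}\label{basis}
-4g_1,\qquad \frac{g_4}2,\qquad\frac{g_3-g_2}{2i},\qquad\frac{g_2+g_3-g_4}{4\eta}
\end{equation}
tend to $1+t^2$, $\cos\varphi$, $\sin\varphi$, $\sin2\varphi$. Subtract the values at $w_0$
and multiply by $(1+t^2)^2/t$. Up to constant factors, the limits become
$$t(1+t^2)^2,\qquad t(1+t^2),\qquad 1+t^2,\qquad 1-t^2 .$$
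These polynomials span the same space as the four coefficients in (\ref{planes}). Hence
a suitable real basis of the span of $f_1,\dots,f_4$ defines a family of planes $\pi$,
parametrized by $C_Q$, which tends to the family (\ref{planes}) near $Z$. More precisely,
$\tilde\pi=(w+1)^2\pi/(w-w_0)$ is holomorphic on a fixed annulus around $Z$, and it
converges there uniformly to a nowhere zero coefficient vector of (\ref{planes}).

At $w=-1$ the function $f_1$ has a double pole and the other $f_i$ are regular. So
$\tilde\pi\wedge\tilde\pi'$ vanishes there, and the rulings have the holomorphic Pl\"ucker
vector $\tilde\pi\wedge\tilde\pi'/(w+1)$. By Lemma~\ref{directrix}, its limit has no zeros on
$Z$ and describes finite lines. Therefore the rulings over $Z$ converge, with all
derivatives, to those of (\ref{planes}).

We fix $\eta$ and $Q$ so that Corollary~\ref{stable} applies. It continues to apply after the
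following two small changes, in which the linear combinations defining $\pi$ are kept.
First we move $(w_0,\rho)$ into the dense set of Lemma~\ref{generic}. Then we replace $g_4$
by $g_4+\delta h$ for a small real $\delta\ne0$. Here $h$ is a real meromorphic function with
simple poles at $j$ new pairs of non-real conjugate points, with simple poles at $p_2,p_3$ if
$k=1$, and with no other poles. Such an $h$ exists: as $g\le1$, for each conjugate pair there
is a real function with exactly these two simple poles, and we add these functions. The
envelope of the resulting family $\pi$ contains a standard paper band.

\emph{The degree.} The common polar divisor of $f_1,\dots,f_4$ has degree $8+2j$. By
Lemma~\ref{generic} their only base point is a simple one at $w_0$. So $\pi$ has degree
$m=7+2j$. The same lemma determines the ramification of $\pi$.
\begin{itemize}
\item At $p_1$ the two lowest orders of functions in the span are $-2$ and $0$, so there is
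simple ramification. The same holds at $p_4$ if $g=1$, and at $p_2,p_3$ if $k=0$.
\item If $k=1$, the two lowest orders at $p_2,p_3$ are $-2$ and $-1$. At any other simple pole of
$f_4$ they are $-1$ and $0$; for the poles $0,\infty$ note that $f_1=-g_1(w_0)\ne0$ there.
These points are unramified.
\item At all remaining points $(f_1:f_2:f_3)$ is already unramified, and so is $\pi$.
\end{itemize}
The total ramification is thus $\beta_2=3+g-2k$.

It remains to see that $\pi$ is birational onto its image. Otherwise it factors through a
covering whose degree $r>1$ divides $m$, so that $r$ is odd and $r\ge3$. A covering of a
rational curve would have ramification $2r+2g-2>\beta_2$. A covering of an elliptic curve
would be unramified, and $r$ would divide $\beta_2\in\{2,4\}$. Both cases are impossible.
So $\pi$ parametrizes the dual curve birationally, and by (\ref{pluecker}) the envelope has
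degree
$$2m+2g-2-\beta_2=9+g+2k+4j=d .$$
\end{proof}

Propositions~\ref{rational}, \ref{irrational}, \ref{seven} and \ref{higher} together prove our
main result.

\begin{thm}\label{main}
For a positive integer $d$ the following are equivalent.\\
1. There is an algebraic flat band of degree $d$.\\
2. There is a standard algebraic paper band of degree $d$.\\
3. $d=7$ or $d\ge9$.\\
For bands whose tangent planes form a rational curve, the degrees which occur are exactly
the odd numbers $d\ge7$. The least class of an algebraic flat band, and of a standard
algebraic paper band, is $5$.
\end{thm}

\section{Examples and special cases.}

\begin{exmp}
The envelope of (\ref{planes}) has a short implicit equation. Write the plane as
\begin{equation}\label{quintic}
F=a_5t^5+a_3t^3+a_2t^2+a_1t+a_0=0,
\end{equation}
where
$$a_5=z/\eps,\quad a_3=\sqrt3\,y,\quad a_2=3(x-1),\quad a_1=\sqrt3\,y-z/\eps,\quad a_0=-(x+1).$$
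The resultant of $F$ and $\partial_tF$ has degree 9 and contains the extraneous factor $a_5^2$.
As in the $\mu$-basis method of Dohm and Zube \cite{DZ}, this factor disappears when the pair
is replaced by generators of least degree, here $\partial_tF$ and $5F-t\,\partial_tF$. We obtain
$$\Res_t\bigl(5a_5t^4+3a_3t^2+2a_2t+a_1,\ \ 2a_3t^3+3a_2t^2+4a_1t+5a_0\bigr)=0 .$$
The left side is a $7\times7$ determinant with entries of degree at most one in $x,y,z$. The
coefficient of $z^7$ is non-zero, because $t^5-t$ has simple roots. The determinant vanishes on
the band, so by Proposition~\ref{seven} it is the irreducible equation of the surface.
\end{exmp}

The missing term $t^4$ in (\ref{quintic}) is not an accident of our construction. The count of
three stationary points in the next proof is a version of Naokawa's theorem \cite{Na}.

\begin{prop}\label{form}
Every algebraic paper band of degree $7$ has class $5$ and an edge of degree $7$. For a suitable
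real parameter $t$, its tangent planes have the form (\ref{quintic}) with affine functions $a_i$
on $\R^3$.
\end{prop}

\begin{proof}
By Propositions~\ref{rational} and \ref{irrational} we have $g=0$, and $n,m\ge5$ are odd with
$n+m\le12$. The midline $c$ is nowhere tangent to a ruling, since a geodesic tangent to a ruling
is straight. So it covers the circle $Z=\R/\Z$, and being one-sided it does so an odd number $r$
of times. We use (\ref{frame}) with $c$ in place of $\gamma$, and write $a=p\tan\theta$ with
$|\theta|<\pi/2$. As $c$ is a geodesic, $\theta'=q$.

The vectors $e$ and $f$ are determined up to sign by the point of $Z$. After $r$ turns they return
as $-e$ and $f$, so the same holds after one turn, and $q$ is antiperiodic. Both $\theta$ and $Iq$
are primitives of $q$ which change sign after $r$ turns, so $\theta=Iq$.

In one turn $e$ joins two antipodal points of the unit sphere, whence $\int_0^1|q|\ge\pi$. The number
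of sign changes of $q$ on $Z$ is odd. If there were only one, at $u_0$, the integral would equal
$2|\theta(u_0)|<\pi$. So $q$ has at least three zeros on $Z$.

The edge is $c+\kappa e$ with $\kappa=-p/q$, and its derivative is
$$(a+\kappa')\,e=\frac{(\kappa\cos\theta)'}{\cos\theta}\,e .$$
Between two consecutive zeros of $q$, the function $\kappa\cos\theta$ has constant sign and is
unbounded at both ends. It therefore has a critical point. Hence $\beta_0=2n-9\ge3$, which forces
$n=7$, $m=5$ and $\beta_2=1$.

The single point of $B_2$ is real, and we place it at $t=\infty$. Then the coefficient of $t^4$ in
the equation of the tangent plane is a constant multiple of that of $t^5$. A translation of $t$
removes it.
\end{proof}

\begin{rem}
The restrictions in Theorem~\ref{main} hold for every knot type and every number of half twists,
but we have realized the admissible degrees only by standard bands. We do not determine the least
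degree for the other isotopy types, or for bands whose midline is required to be algebraic. The
latter number lies between 7 and Wunderlich's 39.
\end{rem}

\end{document}
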